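\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Maximum power and efficiency of a periodically driven harmonic oscillator at arbitrary coupling to the baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best performance of a frequency-modulated harmonic oscillator that is permanently coupled, in rotating-wave form, to bosonic baths at temperatures $T_L>T_R$. The optimization runs over all waveforms, spectral densities and coupling strengths. We show that the maximum power, and the maximum efficiency at each power, are given exactly by a concave variational problem for the share of the spectrum that belongs to the hot bath. The optimum is approached with smooth periodic driving and comb-like spectral densities. In units of $k_B^2(T_L-T_R)^2/2\pi\hbar$, the maximum power lies between $\pi^2/24$ and $1/2$ at all temperatures. Both constants are sharp: the first is the limit at small temperature bias, and the second is the value at $T_R=0$.
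\end{abstract}

\maketitle

\section{Introduction}

Simple models whose dynamics can be followed without approximation are a natural place to look for the limits of energy conversion in small quantum systems. One of the simplest is a single oscillator with a modulated frequency, in permanent contact with a hot and a cold bath. At weak coupling, machines of this type deliver work when the two bath spectra are suitably separated \cite{GAK}. More generally, they do so when the environment as a whole is not passive at the frequencies probed by the drive \cite{AG}.

Chen and Poletti \cite{CP} went beyond weak coupling by simulating the unitary evolution of the oscillator together with both baths. For a sinusoidal drive and Lorentzian spectral densities they identified engine, accelerator and heater regimes. They observed that overlapping spectra hinder the engine, and that its efficiency falls as the coupling grows. Other continuously coupled machines have been treated at strong coupling in Refs.~\cite{GA,Restrepo}, and exact expressions for the currents of driven linear systems are available \cite{FP,Cavaliere}. These methods evaluate a given machine, but they do not say how good the best machine can be.

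Several results bear on that question. Optimal driving is known for two-level Markovian engines \cite{Erdman}, and strong-coupling limitations have been derived for engines with switched contacts \cite{Perarnau} and in linear response \cite{LiuJung}. A benchmark that does not involve the coupling follows from Pendry's limit on the entropy flow in a channel \cite{Pendry}. In terms of
\begin{equation}
P_0=\frac{k_B^2(T_L-T_R)^2}{2\pi\hbar},
\end{equation}
it restricts the power drawn from two single-channel baths to $(\pi^2/12)P_0\approx0.82P_0$ \cite{fnPendry}. For single-channel fermionic thermoelectrics, Whitney found the exact maximum power, about $0.32P_0$, and the exact maximum efficiency at given power \cite{Whitney}. The dependence of this limit on the carrier statistics was studied recently \cite{Karmakar}. To our knowledge, the corresponding exact optimum has not been obtained for the frequency-modulated oscillator.

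In this work we find it for the Hamiltonian of Ref.~\cite{CP}, allowing any waveform and any spectral densities. The key point is that the oscillator sees both baths through one channel, so that the baths have to share the frequency axis. The optimal sharing gives a maximum power between $(\pi^2/24)P_0\approx0.41P_0$ and $P_0/2$. Our upper bound combines mode counting in the spirit of Ref.~\cite{Pendry} with the rearrangement idea behind ergotropy \cite{ABN}. Our matching construction uses the sampling theorem and known controllability results \cite{JS,WBS}.

Section~\ref{sec:model} defines the model and writes the currents in terms of transitions between bath modes. Section~\ref{sec:results} states and proves the results, with one estimate left to the Appendix. Section~\ref{sec:conclusions} discusses their scope.

\section{Model and methods}
\label{sec:model}

\subsection{Setup and bath spectral densities}

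We set $\hbar=k_B=1$ and study
\begin{align}
\hat{\mathcal H}(t)={}&\omega_{\rm S}(t)\,a^\dagger a
+\sum_{\nu=L,R}\int_0^\infty\! d\omega\,\omega\, b^\dagger_{\nu\omega}b_{\nu\omega}\nonumber\\
&+\sum_{\nu=L,R}\int_0^\infty\! d\omega\sqrt{\cJ_\nu(\omega)}\,\big(a^\dagger b_{\nu\omega}+{\rm H.c.}\big).
\label{eq:H}
\end{align}
A \emph{machine} is a choice of drive and spectral densities. The drive $\omega_{\rm S}(t)$ is any real piecewise continuous function. The spectral densities are measurable, vanish above some cutoff, and obey $\cJ\equiv\cJ_L+\cJ_R\le c_0\omega$ for some constant $c_0$. The cutoff and $c_0$ are arbitrary, so the setting of Ref.~\cite{CP} is included. We call
\begin{equation}
\theta(\omega)=\cJ_L(\omega)/\cJ(\omega)
\end{equation}
the \emph{hot fraction}, and write $\theta_L=\theta$, $\theta_R=1-\theta$. Where $\cJ=0$, any value $\theta\in[0,1]$ may be used.

Initially the oscillator has a finite mean occupation and is uncorrelated with the baths. These are thermal at $T_L>T_R\ge0$, with occupations $n_\nu(\omega)=f(\omega/T_\nu)$. Here
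\begin{equation}
f(x)=\frac1{e^x-1},\qquad w(x)=-f'(x)=\frac1{4\sinh^2(x/2)},
\end{equation}
and $\int_0^\infty x^2w\,dx=\pi^2/3$. We put $s=T_R/T_L$, and $\eta_C=1-s$ is the Carnot efficiency.

If $\Delta E_\nu$ is the energy gained by bath $\nu$ up to time $t$, the averaged currents are $J^L(t)=-\Delta E_L/t$ and $J^R(t)=\Delta E_R/t$. As in Ref.~\cite{CP}, the power is $P=J^L-J^R$ and the efficiency is $\eta=P/J^L$. In a periodic steady state, $P$ is the mean power delivered to the drive. We do not need to assume that such a state exists. Instead, we call a pair $(J^L,J^R)$ \emph{attainable} if it belongs to the closure of the set of all $t\to\infty$ limit points of all machines.

\subsection{Equations of motion and transitions between modes}

The Heisenberg equations are linear, so we work in the one-particle space. Its modes $\alpha$ are the oscillator, denoted by $\ket0$, and the bath modes $(\omega,\nu)$. In the interaction picture the propagator obeys $i\dot U=V(t)U$, with
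\begin{equation}
V(t)=e^{i\varphi(t)}\ket0\bra{g_t}+{\rm H.c.},
\label{eq:V}
\end{equation}
where $\varphi(t)=\int_0^t\omega_{\rm S}\,dt'$ and $g_t(\omega,\nu)=e^{i\omega t}\sqrt{\cJ_\nu(\omega)}$. The operator $K=U-1$ is of trace class, and unitarity gives
\begin{equation}
K^\dagger K=KK^\dagger=-K-K^\dagger .
\label{eq:unit}
\end{equation}
Hence $dM_t=|K(\alpha,\beta)|^2\,d\alpha\, d\beta$ is a finite measure with two equal marginals. It counts transitions $\beta\to\alpha$.

The one-body density matrix evolves as $N\to UNU^\dagger$, where $N$ multiplies by the initial occupation $n(\alpha)$. Let $X$ multiply by a weight $X(\alpha)$, and let $\cD_t[X]$ be the decrease of the weighted occupation, divided by $t$. From Eq.~\eqref{eq:unit},
\begin{align}
t\,\cD_t[X]&=\Tr X(N-UNU^\dagger)\nonumber\\
&=\Tr (XNK^\dagger K)-\Tr (XKNK^\dagger)\nonumber\\
&=\int[X(\beta)-X(\alpha)]\,n(\beta)\,dM_t .
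\label{eq:D}
\end{align}
Let $X_\nu$ equal $\omega$ on bath $\nu$ and zero elsewhere. Then $J^L=\cD_t[X_L]$ and $J^R=-\cD_t[X_R]$. The integrals converge absolutely because $\int\cJ_\nu n_\nu\,d\omega<\infty$.

We need one more inequality. If $0\le R\le1$ and $R\ket0=0$, then Eq.~\eqref{eq:unit} and $K=-i\int_0^tVU\,dt'$ give
\begin{equation}
\Tr(K^\dagger KR)\le2|\Tr (KR)|\le2\int_0^t\|Rg_{t'}\|\,dt' .
\label{eq:R}
\end{equation}
Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms, and $1_A$ projects onto a set $A$ of modes.

\section{Results}
\label{sec:results}

We state the optimum in Sec.~\ref{sec:statement}, prove the upper bound in Sec.~\ref{sec:upper}, and construct machines that approach it in Sec.~\ref{sec:construct}. Sections~\ref{sec:power} and \ref{sec:eff} give explicit estimates of the power and the efficiency, and Sec.~\ref{sec:sep} treats the separation of the spectra.

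\subsection{Optimal performance}
\label{sec:statement}

For $s<\mu\le1$ and measurable $0\le\theta\le1$, define
\begin{align}
G_\mu[\theta]={}&\int_0^\infty\!dx\,w(x)\int_{T_Rx}^{\mu T_Lx}\!dE\nonumber\\
&\times\min\Big\{\int_{E/\mu}^{T_Lx}\!\theta\,d\omega,\ \int_{T_Rx}^{E}(1-\theta)\,d\omega\Big\},
\label{eq:G}\\
\Phi(\mu)={}&\frac1{2\pi}\sup_\theta G_\mu[\theta].
\end{align}
The functional $G_\mu$ is concave in $\theta$. The second entry of the minimum is at most $E-T_Rx$, so $\Phi$ is finite and tends to zero as $\mu\to s$.

\begin{theorem}
\label{th:main}
(i) Every machine with hot fraction $\theta$ satisfies
\begin{equation}
\limsup_{t\to\infty}\,[\mu J^L(t)-J^R(t)]\le\frac{G_\mu[\theta]}{2\pi}.
\label{eq:upper}
\end{equation}
(ii) The largest attainable power is $P_{\max}=\Phi(1)$. For $0<P<P_{\max}$, the largest attainable efficiency at power $P$ is given by
\begin{equation}
\frac{P}{\eta_{\max}(P)}=\sup_{s<\mu<1}\frac{P-\Phi(\mu)}{1-\mu}.
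\label{eq:front}
\end{equation}
(iii) These optima are approached by machines with a smooth periodic drive, nonoverlapping spectral densities, and a Hamiltonian that is nonnegative at all times.
\end{theorem}

\begin{theorem}
\label{th:explicit}
For all $T_L>T_R\ge0$,
\begin{equation}
\frac{\pi}{48}(T_L-T_R)^2\le P_{\max}\le\frac1{4\pi}(T_L-T_R)^2 .
\label{eq:power}
\end{equation}
The upper bound is an equality if and only if $T_R=0$. The ratio of $P_{\max}$ to the lower bound tends to one as $s\to1$. With $P_1=\pi(T_L-T_R)^2/48$ and $0<P<P_1$,
\begin{equation}
\sqrt{1-\frac{P}{P_1}}\le\frac{2\eta_{\max}(P)}{\eta_C}-1\le\sqrt{1-\frac{s^3P}{P_1}} .
\label{eq:eff}
\end{equation}
\end{theorem}

\subsection{Upper bound on the energy currents}
\label{sec:upper}

We first show that bath $\nu$ supplies modes for frequency conversion at a rate of at most $\theta_\nu\,d\omega/2\pi$.

\begin{lemma}
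\label{lem:count}
Let $A$ consist of the modes of bath $\nu$ with frequency in a bounded set $Z$. Let $Q$ be a set of modes that contains no mode of either bath with frequency in $Z$. Then, for every drive,
\begin{equation}
\limsup_{t\to\infty}\frac{M_t(Q\times A)}t\le\frac1{2\pi}\int_Z\theta_\nu\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
The isometry $(\iota\psi)(\omega,\nu')=\sqrt{\theta_{\nu'}(\omega)}\,\psi(\omega)$ has a range that contains every $g_t$. Bath vectors orthogonal to this range are therefore annihilated by $K$. It follows that
\begin{equation}
M_t(Q\times A)=\|1_QK1_A\|_2^2=\|1_QK\iota Y\|_2^2,
\end{equation}
where $Y$ multiplies functions in $L^2(\mathbb R)$ by $1_Z\sqrt{\theta_\nu}$.

Let $\Pi$ be the projector on $L^2(\mathbb R)$ with kernel $(2\pi)^{-1}\int_0^te^{i(\omega-\omega')t'}dt'$, which selects the time window $[0,t]$. We split the last norm into the contributions of $\Pi$ and $1-\Pi$. Since $1_Q\iota Y=0$, we may replace $K$ by $U$ in the first contribution. It is then at most
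\begin{equation}
\|Y\Pi\|_2^2=\frac t{2\pi}\int_Z\theta_\nu\,d\omega .
\end{equation}
By Eq.~\eqref{eq:R} with $R=\iota Y(1-\Pi)Y\iota^\dagger$, the second contribution is at most
\begin{equation}
2\int_0^t\big\|(1-\Pi)\,e^{i\omega t'}Y\sqrt{\cJ}\big\|\,dt' .
\end{equation}
The integrand is the norm of the Fourier transform of the fixed $L^2$ function $Y\sqrt\cJ$, restricted to the outside of $[-t',t-t']$. It is bounded, and it tends to zero at fixed $t'/t\in(0,1)$. The integral is thus $o(t)$.
\end{proof}

To prove Theorem~\ref{th:main}(i), take $X=\mu X_L+X_R$ in Eq.~\eqref{eq:D}. The initial occupation of the oscillator gives a nonpositive term, so we may set it to zero. Introduce the level sets
\begin{equation}
O=\{\alpha:n(\alpha)>f(x)\},\qquad Q=\{\alpha:X(\alpha)<E\}.
\end{equation}
We have $n=\int_0^\infty w\,1_O\,dx$ and $X(\beta)-X(\alpha)=\int_0^\infty[1_Q(\alpha)-1_Q(\beta)]\,dE$. Therefore
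\begin{align}
t\,\cD_t[X]&=\int_0^\infty\!dx\,w(x)\int_0^\infty\!dE\,\mathcal F(x,E),\label{eq:cake}\\
\mathcal F&=M_t(Q\times A)-M_t\big(Q^c\times(O\cap Q)\big),\nonumber
\end{align}
where $A=O\setminus Q$. Equality of the marginals implies $M_t(Q\times Q^c)=M_t(Q^c\times Q)$. With $B=Q\setminus O$, this gives
\begin{equation}
\mathcal F\le\min\{M_t(Q\times A),\,M_t(Q^c\times B)\}.
\label{eq:min}
\end{equation}
The oscillator belongs to $B$, but it adds at most one to the second entry.

If $E\ge\mu T_Lx$, then $A$ is empty. If $E\le T_Rx$, then $B$ contains no bath modes. Between these values, $A$ consists of the hot modes with $E/\mu\le\omega<T_Lx$, while all bath modes in $Q$ have $\omega<E/\mu$. Likewise, the bath modes in $B$ are the cold ones with $T_Rx\le\omega<E$, while all modes in $Q^c$ have $\omega\ge E$. Lemma~\ref{lem:count} thus applies to both entries of Eq.~\eqref{eq:min}, and it produces the minimum in Eq.~\eqref{eq:G}.

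Finally, Eq.~\eqref{eq:R} and $\cJ\le c_0\omega$ give $\mathcal F/t\le2\|1_Ag_0\|\le\sqrt{2c_0}\,T_Lx$. This bound is integrable against $w$ over $0<E<\mu T_Lx$. Fatou's lemma then allows us to take the upper limit inside Eq.~\eqref{eq:cake}, which proves Eq.~\eqref{eq:upper}.

\subsection{Reaching the bound by frequency modulation}
\label{sec:construct}

A \emph{plan} is a finite positive measure $M$ on pairs of bath modes with three properties. Its frequencies lie in a compact subset of $(0,\infty)$. Its two marginals are equal. The hot and cold parts $m_L$, $m_R$ of this marginal obey $m_L+m_R\le d\omega$. We assign currents to a plan through
\begin{equation}
\cD_M[X]=\frac1{2\pi}\int[X(\beta)-X(\alpha)]\,n(\beta)\,dM .
\end{equation}

\begin{lemma}
\label{lem:plan}
For any plan and any tolerance, there is a machine as in Theorem~\ref{th:main}(iii) for which every limit point of $(J^L(t),J^R(t))$ lies within that tolerance of the currents of the plan.
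\end{lemma}

The machine samples the incoming field, stores the samples in narrow lines of the cold bath, and emits them again with their frequencies permuted.

\begin{proof}
Throughout, $X$ is $X_L$ or $X_R$.

\emph{Step 1: Two combs and a permutation.}
Let $I=[\omega_*,\omega_*+W]$, with $\omega_*>0$, contain the frequencies of the plan. Cut $I$ into cells of length $\xi$. In each cell $c$, give an interval of length $m_L(c)$ to the hot bath and the remainder to the cold bath. We call these intervals teeth and denote their lengths by $l_i$. Each bath will be coupled on its own teeth, so the coupled modes in the band form a single space $L^2(I)$. On it, $X$ and $n$ are bounded and piecewise continuous.

Let $M_{ij}$ be the mass that the plan moves from the cell and bath of tooth $j$ to those of tooth $i$. Increase the diagonal entries until the row and column sums equal $l_i$. Now take $d$ frequencies $\omega_k=\omega_*+(k-\frac12)W/d$. Tooth $i$ contains $dl_i/W+O(1)$ of them. There is therefore a permutation $\sigma$ that sends $dM_{ij}/W+O(1)$ of them from tooth $j$ to tooth $i$. For this permutation,
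\begin{equation}
\frac W{2\pi d}\sum_{k=1}^d[X(\omega_k)-X(\omega_{\sigma(k)})]\,n(\omega_k)
\label{eq:sum}
\end{equation}
tends to $\cD_M[X]$ if we let $d\to\infty$ and then $\xi\to0$.

\emph{Step 2: An ideal machine.}
Put $\tau=2\pi/W$. The functions $e_j=W^{-1/2}e^{i\omega j\tau}$, $j\in\mathbb Z$, are an orthonormal basis of $L^2(I)$. Add $d$ static memory modes $\ket1,\dots,\ket d$. At time $j\tau$, for $j=0,\dots,d-1$, apply an instantaneous gate that exchanges $e_0$ with $\ket{j+1}$. The last gate is followed by a unitary on the memory, and the sequence is repeated with period $d\tau$.

In the interaction picture the gate at time $j\tau$ acts on $e_j$. Each block of $d$ consecutive vectors $e_j$ is thus stored, transformed, and written into the next block. The first block has the orthonormal basis
\begin{equation}
\psi_k=d^{-1/2}\sum_{j=0}^{d-1}e^{-i\omega_kj\tau}e_j ,
\end{equation}
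and block $l$ has the basis $\psi_k^{(l)}=e^{i\omega ld\tau}\psi_k$. We choose the memory unitary so that $\psi_k^{(l)}$ is sent to $\psi_{\sigma(k)}^{(l+1)}$.

The function $|\psi_k^{(l)}|^2$ is a Fej\'er kernel centered at $\omega_k$. At fixed $\xi$, piecewise continuity therefore gives
\begin{equation}
\delta_d=\frac1d\sum_k\sum_{Y=X,n}\big\|[Y-Y(\omega_k)]\psi_k\big\|^2\to0
\end{equation}
as $d\to\infty$. Consider the propagator $U$ over $m$ periods. Changing $X$ or $N$ on the memory or the oscillator alters Eq.~\eqref{eq:D} by an amount bounded in time, so we set both to zero there. Let $\tilde X$ be diagonal on the first $m$ blocks, with eigenvalues $X(\omega_k)$, and equal to the compression of $X$ on their orthogonal complement. Define $\tilde N$ in the same way. Both $\|X-\tilde X\|_2^2$ and $\|N-\tilde N\|_2^2$ are at most $2md\,\delta_d$. Replacing $X,N$ by $\tilde X,\tilde N$ in the first line of Eq.~\eqref{eq:D} causes the error
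\begin{equation}
\Tr(X-\tilde X)(N-UNU^\dagger)+\Tr(\tilde X-U^\dagger\tilde XU)(N-\tilde N).
\end{equation}
Since $U-1$ has rank $O(md)$, the Cauchy--Schwarz inequality bounds this by $O(md\sqrt{\delta_d})$. After the replacement, the trace is $m$ times the sum over $k$ in Eq.~\eqref{eq:sum}, up to a boundary term $O(d)$. Dividing by $t=md\tau$ shows that the long-time currents are given by Eq.~\eqref{eq:sum} up to $O(\sqrt{\delta_d})$. We now fix $\xi$ and $d$.

\emph{Step 3: Gates from frequency modulation.}
If $F$ and $F'$ are one-period propagators, then $\|F^m-F'^m\|_1\le m\|F-F'\|_1$. Hence
\begin{align}
&\big|\Tr X(F^mNF^{-m}-F'^mNF'^{-m})\big|\nonumber\\
&\qquad\le2m\|X\|\,\|N\|\,\|F-F'\|_1 .
\label{eq:lip}
\end{align}
It is therefore enough to approximate a single period in trace norm.

Take $\cJ=\Lambda^2/W$ on $I$, with $\Lambda$ large and $\Lambda\tau\in2\pi\mathbb Z$. Give memory mode $\ket k$ the frequency $\Lambda k$ and the coupling $\Lambda$ to the oscillator. When $\omega_{\rm S}=\Lambda u$, the one-particle Hamiltonian is $\hat\omega_I+\Lambda h_u$. Here $\hat\omega_I$ multiplies by $\omega$ on $L^2(I)$, and
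\begin{equation}
h_u=u\ket0\bra0+\sum_{k=1}^dk\ket k\bra k+\ket0\bra v+\ket v\bra0 ,
\end{equation}
with $v=e_0+\sum_{k=1}^d\ket k$. The matrix $h_u$ acts on a space of dimension $d+2$.

The vector $\ket0$ is cyclic for $h_u$, because $e_0,\ket1,\dots,\ket d$ have distinct diagonal entries and nonzero couplings. So $h_u$ is equivalent to a chain with nonzero hoppings and with $\ket0$ at one end. For such a chain, $ih_u$ and $i\ket0\bra0$ generate $\mathfrak u(d+2)$ \cite{WBS}. Indeed, commutators with the end projector isolate the two generators of the first bond, their commutator yields the next site projector, and one continues by induction.

We use the following theorem \cite{JS}. If some elements generate the Lie algebra of a compact connected Lie group, then every group element is a finite product of their exponentials at nonnegative times. Apply it to $U(d+2)\times(\mathbb R/2\pi\mathbb Z)$ and the two elements $(-ih_u,1)$ with $u=1,2$. Their commutators generate $(\mathfrak{su}(d+2),0)$, and their difference has nonzero trace, so together they generate the whole algebra. Every gate of Step 2 is thus a product of factors $e^{-ih_ut_i}$, with $t_i\ge0$ and $\sum_it_i\in2\pi\mathbb Z$.

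Run these factors for physical times $t_i/\Lambda$. In the interaction picture of $\hat\omega_I$, the vector $e_0$ moves by $O(1/\Lambda)$ during such a burst. The generator then changes by $O(1)$ in trace norm, for a time $O(1/\Lambda)$. The burst therefore equals the desired gate followed by free evolution of the band, up to a trace-norm error $O(1/\Lambda)$.

For the rest of each interval $\tau$, set $\omega_{\rm S}=\Omega$. The coupling in Eq.~\eqref{eq:V} then oscillates as $e^{\pm i\Omega t}$. One integration by parts in $K=-i\int VU\,dt'$ shows that its effect is $O(1/\Omega)$ in trace norm at fixed $\Lambda$. The waiting time is a multiple of $2\pi/\Lambda$, so the memory acquires no phase. The phase of the oscillator plays no role in the ideal machine. The norms of $X$ and $N$ on the band do not depend on $\Lambda$. By Eq.~\eqref{eq:lip}, choosing first $\Lambda$ and then $\Omega$ large reproduces the currents of Step 2 to any accuracy.

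\emph{Step 4: Continuous spectra and a smooth drive.}
Keep $\Lambda$ and $\Omega$ fixed. Replace memory mode $k$ by a flat line of $\cJ_R$ on $[\Lambda k-\zeta,\Lambda k+\zeta]$, with total weight $\Lambda^2$. Now $\ket k$ is the normalized constant function on that line. Let $F_0$ be the uncoupled propagator, which commutes with $X$ and $N$. We have $\|F^m-F_0^m\|_1=O(m)$ uniformly in $\zeta$. Replacing $X$ and $N$ by their central values on each line therefore changes the currents by $O(\zeta)$. The free Hamiltonian couples $\ket k$ to the rest of its line through an operator of trace norm at most $2\zeta$. By Eq.~\eqref{eq:lip}, removing this operator costs another $O(\zeta)$, and it returns us to Step 3. We fix $\zeta$ small.

By Eq.~\eqref{eq:V}, the one-period propagator depends continuously, in trace norm, on $e^{i\varphi}\in L^1$ when the final phase is held fixed. Cut the period into short intervals. On each one, replace the drive by a constant $\omega_0$ plus a narrow, smooth, nonnegative pulse near its end. Choose the area of the pulse so that it restores the original $\varphi$ modulo $2\pi$. For any $\omega_0$, this approximates $e^{i\varphi}$ in $L^1$ as well as we wish. Taking $\omega_0>\int d\omega\,\cJ/\omega$ makes the Hamiltonian nonnegative, as one sees by completing the square.
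\end{proof}

In these machines $N$ is bounded on all coupled modes. The oscillator and interaction energies therefore stay bounded, and $P$ is indeed the long-time rate of work delivered to the drive.

We can now complete Theorem~\ref{th:main}. Fix $\theta$, $\mu$ and a compact band $I$, and give the modes in $I$ the measure $m=\theta_\nu\,d\omega$. List them once by decreasing $n$ and once by increasing $X=\mu X_L+X_R$. Let $M$ send the first list to the second, quantile by quantile. This is a plan with $M(Q\times O)=\min\{m(Q),m(O)\}$. Its flux in Eq.~\eqref{eq:cake} is
\begin{equation}
M(Q\times O)-m(O\cap Q)=\min\{m(A),m(B)\}.
\end{equation}
As $I$ increases to $(0,\infty)$, monotone convergence gives $\cD_M[X]\to G_\mu[\theta]/2\pi$.

Let $\mathcal C$ be the set of pairs $(J^L,P)$ of all plans. It is convex, contains the origin, and consists of attainable points by Lemma~\ref{lem:plan}. Together with part (i), we have shown that
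\begin{equation}
\sup_{\mathcal C}\,[P-(1-\mu)J^L]=\Phi(\mu).
\label{eq:support}
\end{equation}
In particular $P_{\max}=\Phi(1)$.

For $0<P<P_{\max}$, call the right-hand side of Eq.~\eqref{eq:front} $j_*$. By part (i), every attainable point with power $P$ has $J^L\ge j_*$. Such points exist, so $j_*$ is finite. Letting $\mu\to s$ shows that $j_*\ge P/\eta_C$.

Suppose that, for some $j>j_*$, no plan has power above $P$ and heat intake below $j$. A line then separates $\mathcal C$ from that open quadrant. Since $\mathcal C$ contains the origin, the line is not of the form $J^L={\rm const}$. So there is a $\lambda\ge0$ such that $P'-\lambda J'\le P-\lambda j$ for all $(J',P')\in\mathcal C$. We have $\lambda>0$ because $P<P_{\max}$, and the origin gives $\lambda\le P/j<\eta_C$. Equation~\eqref{eq:support} now yields $[P-\Phi(1-\lambda)]/\lambda\ge j>j_*$, a contradiction.

Hence such a plan exists for every $j>j_*$. Multiplying it by a factor below one brings its power to $P$ and lowers its heat intake. This proves parts (ii) and (iii).

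\subsection{Maximum power}
\label{sec:power}

By scaling we may take $T_L=1$, and we write $r=1/s$. For $\mu=1$, let
\begin{equation}
u(x)=\int_{sx}^x(1-\theta)\,d\omega .
\end{equation}
The second entry of the minimum in Eq.~\eqref{eq:G} exceeds the first by $E-x+u$. Integration over $E$ gives
\begin{equation}
G_1=\int_0^\infty\! w\Big[\int_{sx}^x(x-\omega)(1-\theta)\,d\omega-\frac{u^2}2\Big]dx .
\label{eq:G1}
\end{equation}
The choice $\theta=1/2$ yields $G_1=\pi^2\eta_C^2/24$, which is the lower bound in Eq.~\eqref{eq:power}.

For the upper bound, write $\|D\|^2=\int_0^\infty wD^2dx$. For any $D$ of finite norm, completing the square gives
\begin{align}
G_1&=\tfrac12\|D\|^2-\tfrac12\|u-D\|^2+\int_0^\infty(1-\theta)L_D\,d\omega,\label{eq:dual}\\
L_D(\omega)&=\int_\omega^{r\omega}w(x)\,[x-\omega-D(x)]\,dx .\nonumber
\end{align}
Consequently,
\begin{equation}
P_{\max}\le\frac{\|D\|^2}{4\pi}\quad\text{whenever }L_D\le0 .
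\label{eq:cert}
\end{equation}

At $T_R=0$, the function $D=f/w=1-e^{-x}$ has $L_D=0$ and $\|D\|=1$. It coincides with $u$ when $1-\theta=e^{-\omega}$. Restoring units, the exact optimum is
\begin{equation}
P_{\max}=\frac{k_B^2T_L^2}{4\pi\hbar},\qquad\theta(\omega)=1-e^{-\hbar\omega/k_BT_L}.
\end{equation}
In the machines of Lemma~\ref{lem:plan}, this $\theta$ is the local filling fraction of the hot comb.

For $0<s<1$ we use two trial functions. Define
\begin{equation}
p=xf,\qquad q=-xp',\qquad\rho=x^2w=p+q .
\end{equation}
All three are positive, and $\rho$ is decreasing. The first trial function is
\begin{equation}
D_*=\frac{p-\eta_CS}{xw},\qquad S(x)=\sum_{k\ge1}q(r^kx).
\label{eq:Dstar}
\end{equation}
Integration by parts gives
\begin{equation}
\int_\omega^{r\omega}w\,(x-\omega)\,dx=\int_\omega^{r\omega}f\,dx-\eta_C\,p(r\omega),
\end{equation}
and $\int_\omega^{r\omega}S\,dx/x$ telescopes to $p(r\omega)$. Hence $L_{D_*}=0$.

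The second trial function is linear. With $\ell=\ln r$,
\begin{align}
D_{\rm lin}&=(1-\eta_C/\ell)\,x=\eta_C(\tfrac12+b)\,x,\label{eq:Dlin}\\
b&=\tfrac12\coth(\ell/2)-1/\ell\in(0,\ell/12].\nonumber
\end{align}
Here $L_{D_{\rm lin}}=\int_\omega^{r\omega}\rho\,[\eta_C/(\ell x)-\omega/x^2]\,dx$. The bracket has zero integral and changes sign once, from negative to positive. Since $\rho$ decreases, $L_{D_{\rm lin}}\le0$.

As $s\to1$ we have $b\to0$, so Eqs.~\eqref{eq:cert} and \eqref{eq:Dlin} show that the lower bound in Eq.~\eqref{eq:power} is asymptotically exact. Every convex combination of $D_*$ and $D_{\rm lin}$ also has $L_D\le0$. In the Appendix we show that, for each $0<s<1$, one such combination has norm less than $\eta_C$. This proves the upper bound in Eq.~\eqref{eq:power} and its strictness for $T_R>0$.

\subsection{Efficiency at given power}
\label{sec:eff}

For $s<\mu\le1$ we claim that
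\begin{equation}
1\le\frac{48\,\Phi(\mu)}{\pi(\mu T_L-T_R)^2}\le\frac1{s^3}.
\label{eq:sand}
\end{equation}
The lower bound follows by taking $\theta=1/2$ in Eq.~\eqref{eq:G} and using $\mu\le1$. For the upper bound, let $s>0$ and $T_*=(\mu T_L+T_R)/2$. Replace the minimum by its second entry for $E<T_*x$, and by its first entry otherwise. Exchanging the integrals gives
\begin{align}
G_\mu\le\int_0^\infty\!d\omega\Big[&(1-\theta)\int_{\omega/T_*}^{\omega/T_R}w\,(T_*x-\omega)\,dx\nonumber\\
&+\theta\int_{\omega/T_L}^{\mu\omega/T_*}w\,(\mu\omega-T_*x)\,dx\Big].
\end{align}
In both inner integrals $w(x)\le w(\omega/T_L)$. Each is therefore at most $w(\omega/T_L)\,\omega^2(\mu T_L-T_R)^2/8T_R^3$. Integrating over $\omega$ proves Eq.~\eqref{eq:sand}.

Now put $z=(1-\mu)/\eta_C$. If $\Phi$ is replaced by $C(1-z)^2$ with $C>P$, the supremum in Eq.~\eqref{eq:front} lies at $z=\sqrt{1-P/C}$. It corresponds to the efficiency $\eta_C(1+\sqrt{1-P/C})/2$. The values $C=P_1$ and $C=P_1/s^3$ give Eq.~\eqref{eq:eff}. At $s=0$ its upper bound is the Carnot bound $j_*\ge P/\eta_C$ found above. This completes the proof of Theorem~\ref{th:explicit}.

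The machines that approach this efficiency are very strongly coupled. The loss of efficiency with increasing coupling seen in Ref.~\cite{CP} can thus be avoided, provided the waveform and the spectra are adapted as the coupling grows.

\subsection{Role of the spectral separation}
\label{sec:sep}

For given spectral densities, the bound on the power can be refined. At $\mu=1$ the weight $X$ does not depend on the bath label. The measure $M_t$ depends on the label of its source mode only through a factor $\theta_\nu$. In Eq.~\eqref{eq:D} we may therefore replace $n$ by
\begin{equation}
\bar n=\theta n_L+(1-\theta)n_R .
\end{equation}
We repeat the argument of Sec.~\ref{sec:upper} with the frequency set $Z=\{\bar n>f(x)\}\subset(0,T_Lx)$, summing Lemma~\ref{lem:count} over the two baths. The minimum becomes $\min\{|Z\cap(E,\infty)|,|(0,E)\setminus Z|\}$. Its integral over $E$ is $\int_Z\omega\,d\omega-|Z|^2/2$, the area of the set of pairs $\omega'<\omega$ with $\omega\in Z$ and $\omega'\notin Z$. Integration over $x$ gives
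\begin{equation}
\limsup_{t\to\infty}P\le\frac1{2\pi}\iint_{\omega'<\omega}[\bar n(\omega)-\bar n(\omega')]_+\,d\omega'd\omega ,
\end{equation}
where $[y]_+=\max\{y,0\}$.

No drive can therefore produce an engine, at any coupling, if $\bar n$ is nonincreasing. This is the case, for example, when the two spectral densities are proportional. For the present model, this extends the weak-coupling passivity criterion of Ref.~\cite{AG} to all couplings. It also gives a quantitative form to the need for spectral separation observed in Ref.~\cite{CP}.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the exact trade-off between power and efficiency for a frequency-modulated oscillator between two bosonic baths. The power never exceeds $k_B^2(T_L-T_R)^2/4\pi\hbar$, and this constant cannot be lowered. At small bias the optimum is half the value allowed by entropy flow in two independent channels, because the baths share a single channel.

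At intermediate temperature ratios, $P_{\max}$ is determined by the concave problem \eqref{eq:G1}, which we have bracketed but not solved in closed form. The optimal values are limits over a family of machines with very strong coupling, finely structured spectra and fast nonsinusoidal driving. They are statements about the number-conserving Hamiltonian \eqref{eq:H}. It would be interesting to find the optimum for a sinusoidal drive or a bounded coupling, to include counter-rotating terms, and to study how correlations between the baths grow in nearly optimal engines.

\appendix
\section{Norm of the trial functions}

We show that for each $0<s<1$ some combination $D_\kappa=\kappa D_*+(1-\kappa)D_{\rm lin}$, with $0\le\kappa\le1$, has $\|D_\kappa\|<\eta_C$. Here $\zeta_j$ denotes the Riemann zeta value $\zeta(j)$, and all integrals run over $(0,\infty)$.

\emph{Integrals.} We have $p/\rho=(1-e^{-x})/x$, $\int p=\int q=\zeta_2$ and $\int p^2/\rho=1$. For $0<y\le1$, integration by parts and $f=\sum_{n\ge1}e^{-nx}$ give
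\begin{equation}
\int q(x/y)\frac{p(x)}{\rho(x)}\,dx=\sum_{n\ge1}\frac y{(n+y)^2}\equiv y\zeta_2-C(y).
\label{eq:A1}
\end{equation}
Since $q/\rho=1-p/\rho$, it follows that
\begin{equation}
\int q(x/y)\frac{q(x)}{\rho(x)}\,dx=C(y),\qquad C(1)=1 .
\label{eq:A2}
\end{equation}
The coefficients of $e^{-nx}$ in $f^2$, $fw$ and $w^2$ are $n-1$, $n(n-1)/2$ and $(n^3-n)/6$. Hence
\begin{equation}
C_0\equiv\int q^2dx=4(\zeta_3-\zeta_4)\in(0.4789,\,0.4790).
\end{equation}

\emph{Bound on $\|D_*\|$.} Put $H=\sum_{k\ge1}C(s^k)$. Equations~\eqref{eq:Dstar} and \eqref{eq:A1} give
\begin{equation}
\|D_*\|^2=1-2\zeta_2s+2\eta_CH+\eta_C^2\int\frac{S^2}\rho\,dx .
\end{equation}
After rescaling each term,
\begin{equation}
\int\frac{S^2}\rho\,dx=\sum_{j\ge1}s^j\!\int\frac{q(x)^2+2\sum_{k\ge1}q(x)q(r^kx)}{\rho(s^jx)}\,dx .
\end{equation}
In the cross terms we use $\rho(s^jx)\ge\rho(x)$ and Eq.~\eqref{eq:A2}. In the square terms we use $1/\rho(yx)\le1-y^2+y^2/\rho(x)$. This holds because $1/\rho$ is a power series in $x^2$ with nonnegative coefficients and constant term one. We find that $\|D_*\|$ is finite and that $\eta_C^2-\|D_*\|^2\ge s\,\Sigma(s)$, where
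\begin{align}
\Sigma(s)={}&2\zeta_2-2+s-C_0\eta_C\nonumber\\
&-\frac{(1-C_0)\eta_Cs^2}{1+s+s^2}-\frac{2(1-s^2)}sH .
\end{align}

To bound $H$, consider
\begin{equation}
c(y)=\frac{C(y)}{y^2}=\sum_{n\ge1}\Big[\frac1{n^2(n+y)}+\frac1{n(n+y)^2}\Big].
\end{equation}
We have $c(0)=2\zeta_3$, $c(\frac12)=8-2\pi^2/3$ and $c'(\frac12)=28\zeta_3-48+4\pi^2/3$. The quadratic that interpolates these data has remainder $c'''(\tilde y)\,y(y-\frac12)^2/6$ for some $\tilde y\ge0$. This is nonpositive because $c'''<0$. Rounding the coefficients upward gives
\begin{equation}
c(y)\le2.405-2.75y+1.57y^2 .
\end{equation}
Summing the geometric series in $H$, we obtain
\begin{equation}
\Sigma\ge0.81-3.332s+\frac{s^2(4.97+6.02s)}{1+s+s^2}-\frac{3.14s^3}{1+s^2}.
\end{equation}
Subtract $0.45-s$ from the right-hand side and multiply by $(1+s+s^2)(1+s^2)$. The result is
\begin{align}
&(0.36-1.972s+3.358s^2-1.434s^3)\nonumber\\
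&\quad+s^3(0.01-0.142s+0.548s^2).
\end{align}
The last quadratic has negative discriminant. For $s\le0.45$ the cubic is at least $0.36-1.972s+2.71s^2$, which also has negative discriminant. On $[0.45,0.55]$ the cubic increases, because its derivative is concave and positive at both ends. Therefore
\begin{equation}
\|D_*\|^2<\eta_C^2+s(s-0.45),\qquad0<s\le0.55 .
\label{eq:A3}
\end{equation}
This settles the range $s\le0.45$, with $\kappa=1$.

\emph{The range $s\ge0.45$.} We have
\begin{equation}
\int wxD_*\,dx=\int(p-\eta_CS)\,dx=\eta_C\zeta_2 ,
\end{equation}
so $D_*-\eta_Cx/2$ is orthogonal to $x$. It follows that
\begin{equation}
\frac{\|D_\kappa\|^2}{\eta_C^2}=\frac{\pi^2}3\Big[\frac12+(1-\kappa)b\Big]^2+\kappa^2\chi ,
\label{eq:A4}
\end{equation}
where $\chi=\|D_*\|^2/\eta_C^2-\pi^2/12$. By Eq.~\eqref{eq:A3}, $\chi\le1-\pi^2/12+s(s-0.45)/(1-s)^2$ on $[0.45,0.55]$, and this bound increases with $s$. The bound $b\le\ln(1/s)/12$ decreases with $s$. Evaluating them at the ends of four intervals gives:
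\begin{center}
\begin{tabular}{ccccc}
\hline
range of $s$ & $b\le$ & $\chi\le$ & $\kappa$ & Eq.~\eqref{eq:A4} $\le$\\
\hline
$[0.45,0.48]$ & 0.067 & 0.231 & 0.5 & 0.995\\
$[0.48,0.51]$ & 0.062 & 0.305 & 0.3 & 0.999\\
$[0.51,0.55]$ & 0.057 & 0.450 & 0.2 & 0.998\\
$[0.55,1)$ & 0.050 & not used & 0 & 0.996\\
\hline
\end{tabular}
\end{center}
Every entry in the last column is below one, which completes the proof.

\begin{thebibliography}{99}
\bibitem{fnPendry} With $\hbar=k_B=1$, a thermal channel carries the energy current $\pi T^2/12$ and the entropy current $\pi T/6$. Two outgoing channels remove the incoming entropy with least energy when both are thermal at $(T_L+T_R)/2$. The energy current left over is $\pi(T_L-T_R)^2/24$.
\end{thebibliography}

\end{document}
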